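# Large-dimensionality expansion of the transition point of the $q$-state Potts model to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every real $q>1$, the transition point of the Potts (random-cluster) model on $\mathbb Z^D$ has an asymptotic expansion in $1/D$ to all orders. For $q\le2$ it is the series that Hellmund and Janke derived formally from the susceptibility. For $q>2$ that series misses the transition already at leading order. We construct the correct one and give its first four orders in closed form. Both results follow from a variational formula for the free energy that is accurate to any power of $1/D$ on both sides of the transition.

## I. Introduction

The Potts model, continued to real $q$ by its cluster representation, contains bond percolation, the Ising model and the simplest first-order transitions. Its transition point $\beta_c$ on $\mathbb Z^D$ is not known exactly for $D\ge3$, and expansions in $1/D$ are a classical substitute [1,2]. By solving $1/\chi=0$ order by order, Hellmund and Janke [3] found for general $q$

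$$v=\frac1\sigma\Big[1+\frac{8-3q}{2\sigma^2}+\frac{3(8-3q)}{2\sigma^3}+\frac{3(68-31q+q^2)}{2\sigma^4}+\cdots\Big]\tag{1}$$

through order $\sigma^{-9}$. Here $v=(e^\beta-1)/(e^\beta-1+q)$ and $\sigma=2D-1$. The derivation is formal. As they note, at a first-order transition it gives only a pseudo-spinodal point.

For $q=1$, the lace expansion yields an asymptotic series to all orders [4]. For general $q$, the mean-field limit was studied in [5]. Biskup and Chayes [6] proved a first-order transition near the mean-field point for integer $q\ge3$ and large $D$. Recent work proves continuity of the transition for $1<q<2$ [7], without locating it. We know of no proof of a correction to the leading order for any $q\notin\{1,2\}$.

We prove that for every real $q>1$ and every $N$,

$$2D\beta_c=\sum_{j=0}^N b_j(q)\,D^{-j}+O(D^{-N-1}).\tag{2}$$

For $q\le 2$ this is the series (1). For $q>2$ it is a different series, which begins

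$$\beta_c=\beta_0+q\Big[\frac{D-1}2\,v^4\,\frac{1-\rho^4}{1-\rho}+\frac{8(D-1)(D-2)}3\,v^6\,\frac{1-\rho^6}{1-\rho}\Big]+O(D^{-5}),\tag{3}$$

where

$$e^{\beta_0}=\frac{q-2}{(q-1)^{1-1/D}-1},\qquad \rho=(q-1)^{1/D-1},\qquad v=v(\beta_0).$$

The value $\beta_0$ is the known transition point of locally tree-like $2D$-regular graphs [8].

Section II defines the model, and Sect. III develops the star-graph expansion at fixed magnetization. The free energy is found in Sect. IV and related to percolation in Sect. V. Section VI derives (2) and (3), and Sect. VII is a summary.

## II. The $q$-state Potts model

Fix $q>1$ and put $\kappa=q-1$. On a finite multigraph $G=(V,E)$ with weights $w_e=e^{\beta_e}-1\ge0$ and real fields $h_x$, let

$$Z_G(w,h)=\sum_{\omega\subseteq E}\ \prod_{e\in\omega}w_e\prod_{\text{clusters }C}\big(\kappa+e^{h(C)}\big),\qquad h(C)=\sum_{x\in C}h_x .$$

As in [9], colour each cluster red ($r_x=1$, weight $e^{h(C)}$) or blue ($r_x=0$, weight $\kappa$). Then

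$$Z_G=\sum_{r\in\{0,1\}^V}e^{h\cdot r}\,Y_G(r).\tag{4}$$

Here $Y_G(r)>0$ is the product of $1+w_e$ over red–red edges, times the zero-field partition function of the blue subgraph with cluster weight $\kappa$.

For $h\ge0$, join each $x$ to a ghost vertex $g$ by an edge of weight $e^{h_x}-1$. Let $\phi$ be the random-cluster measure on the enlarged graph. With $p_e=1-e^{-\beta_e}$, the magnetization and energy are

$$m_x=\frac{\partial\ln Z}{\partial h_x}=\frac1q+\frac\kappa q\,\phi(x\leftrightarrow g),\qquad u_e=\frac{\partial\ln Z}{\partial\beta_e}=\frac{\phi(e\text{ open})}{p_e}\in[0,1].$$

We use the following standard facts [10].

- The measure $\phi$ satisfies the FKG inequality and increases with the couplings, the fields and the boundary wiring.
- Conditioning on some edges leaves a random-cluster measure with the induced wiring.
- Given all other edges, $e$ is open with probability $w_e/(w_e+1)$ or $w_e/(w_e+q)$.
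- For a function $X$ of the configuration, $w_e\,\partial_{w_e}\phi(X)=\mathrm{Cov}(X,\omega_e)$.

On the lattice we take $\beta_e=\beta=b/2D$ and $h_x=h$. Write $f(b,h)=\lim|V|^{-1}\ln Z$ along boxes or tori. Let $\theta(b)$ be the percolation probability of the free zero-field measure, and let $b_c=2D\beta_c=\inf\{b:\theta(b)>0\}$. For integer $q$ this is the onset of spontaneous magnetization. Hutchcroft [11, Theorem 1.5] proved that

$$\theta\ge\frac{\beta-\beta_c}{2(e^\beta-1)+\beta-\beta_c}\qquad(\beta>\beta_c).\tag{5}$$

We also need a variance bound in the spirit of [12]. Let $X$ be increasing in $\omega$ and nondecreasing in any explicit dependence on $b$ and $h$. Suppose one edge changes $X$ by at most $\epsilon$. Then $\epsilon\sum_e\omega_e-X$ is increasing, so FKG gives

$$\mathrm{Var}\,X\le\epsilon\sum_e\mathrm{Cov}(X,\omega_e)\le\epsilon\,(b\partial_b+h\partial_h)\,\phi(X).\tag{6}$$

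**Conventions.** Fix $N\ge3$ and $B\ge q+4$, and let $0\le b,h\le B$. Constants $c,C$ do not depend on $D$, which is large. Put

$$I=\Big[\frac1q,\ 1-\frac\kappa q e^{-2B}\Big],\qquad k=10N,\qquad \nu=(\ln D)^2,\qquad \Delta=k\nu,\qquad L=e^{D^{3/4}}.$$

If the field and the couplings at $x$ add up to at most $2B$, then $x$ is isolated with probability at least $e^{-2B}$. Hence $m_x\in I$.

## III. Star-graph expansion at fixed magnetization

### A. The potential

Following Plefka and Georges–Yedidia [13], we expand the Legendre transform

$$\Gamma_G(w,m)=\max_h\,[h\cdot m-\ln Z_G(w,h)],\qquad m\in(0,1)^V.$$

By (4), $\ln Z_G$ is strictly convex in $h$, and the maximizer is the unique field that produces $m$. The implicit function theorem gives, near $w=0$,

$$\Gamma_G=\sum_x s(m_x)-\sum_{n\ne0}W_n(m)\prod_ew_e^{n_e},\qquad s(m)=m\ln m+(1-m)\ln\frac{1-m}\kappa .\tag{7}$$

The sum is over multi-indices $n=(n_e)$, and we write $|n|=\sum_en_e$. Each $W_n$ is analytic and depends only on $n$ and the magnetizations on its support. A *star* is a connected graph without an articulation vertex.

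**Lemma 1.** $W_n=0$ unless the support of $n$ is a star. Moreover $\nabla W_n=0$ at $m\equiv1/q$.

*Proof.* The function $\Gamma_G-\sum_xs(m_x)$ is additive over components. Suppose $G_1$ and $G_2$ are glued at $x$. Then $Y_G=Y_{G_1}Y_{G_2}/\kappa^{1-r_x}$. Take the fields that produce $m$ on $G_1$ and on $G_2$, add them, and subtract $s'(m_x)$ at $x$. The result produces $m$ on $G$ and gives $\Gamma_G=\Gamma_{G_1}+\Gamma_{G_2}-s(m_x)$. This proves the first claim.

The second holds because $h=0$ produces $m\equiv1/q$ for every $w$. ∎

On $\mathbb Z^D$, with constant $m$ and $w=e^{b/2D}-1$, define

$$\Phi_N(b,m)=s(m)-{\sum_{1\le|n|\le2N}}'\,W_n(m)\,w^{|n|},\qquad H=-\partial_b\Phi_N .$$

The prime denotes a sum over translation classes.

A star with more than one edge uses each of its lattice directions at least twice. For $j\ge2$, the coefficient of $w^j$ is therefore a polynomial in $D$ of degree at most $j/2$. It follows that $\Phi_N$ is analytic in $(1/D,b,m)$ near $1/D=0$, where it equals

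$$\Phi_{\rm MF}=s(m)-\frac b2\Big[m^2+\frac{(1-m)^2}\kappa\Big].$$

It also follows that, together with any fixed number of derivatives,

$$\Phi_{N+1}-\Phi_N=O(D^{-N-1}).\tag{8}$$

### B. Convergence on layered graphs

We do not claim that (7) converges on $\mathbb Z^D$. We show that it converges on graphs that resemble a ball of fixed radius.

Call a multigraph *layered* if it has the following properties.

- It has at most $(2D+1)^k$ vertices, each with a level in $\{0,\dots,k\}$.
- Every edge joins consecutive levels.
- Every vertex has at most $2D$ edges going up and at most $\Delta$ going down.

**Lemma 2.** Let $G$ be layered and $m\in I^V$. Then $\Gamma_G(\cdot,m)$ extends holomorphically to the polydisc $|w_e|<w_0=D^{-1+1/(2k+2)}$, where $|\Gamma_G|\le D^{k+1}$.

*Proof.* We use a loop expansion of the type introduced in [14].

*Step 1: polymers.* Let $K_e(1,1)=1+w_e$, $K_e(0,0)=1+w_e/\kappa$ and $K_e(1,0)=K_e(0,1)=1$. Let

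$$\mathcal F_A=\sum_{\omega\subseteq A}(-1)^{|A\setminus\omega|}\kappa^{c(\omega)}$$

be the flow polynomial, where $c(\omega)$ is the number of independent cycles. It factorizes over components, vanishes if $A$ has a bridge, and obeys $|\mathcal F_A|\le(2q)^{|A|}$. The binomial theorem gives

$$Y_G(r)=\prod_x\kappa^{1-r_x}\prod_{e=xy}K_e(r_x,r_y)\sum_{A\text{ blue}}\mathcal F_A\prod_{e\in A}\frac{w_e}{w_e+\kappa}.$$

Let $\mu\in\mathbb C^V$ lie in a polydisc of small fixed radius about $m$, and write $\bar\mu=1-\mu$. For $e=xy$, consider the equation

$$\frac{(1+a\mu_x\mu_y)(1+a\bar\mu_x\bar\mu_y)}{(1-a\mu_x\bar\mu_y)(1-a\bar\mu_x\mu_y)}=(1+w_e)\Big(1+\frac{w_e}\kappa\Big).\tag{9}$$

Its left side is $1+a+O(a^2)$, so it has a holomorphic solution $a_e=O(|w_e|)$. The equation says precisely that

$$K_e=e^{c_e+c_{e,x}r_x+c_{e,y}r_y}\,\big[1+a_e(r_x-\mu_x)(r_y-\mu_y)\big]$$

for suitable holomorphic $c_e,c_{e,x},c_{e,y}=O(|w_e|)$. Choose

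$$h_x=\ln(\kappa\mu_x/\bar\mu_x)-\sum_{e\ni x}c_{e,x},\qquad \tau_e=(1+a_e\mu_x\mu_y)\frac{w_e}{w_e+\kappa}.$$

Then $Z_G=\Xi\,\prod_x(\kappa/\bar\mu_x)\prod_ee^{c_e}$, with

$$\Xi=\sum_{A\cap A'=\emptyset}\mathcal F_A\ \mathbb E_\mu\Big[\prod_{e\in A}\tau_e(1-r_x)(1-r_y)\prod_{e\in A'}a_e(r_x-\mu_x)(r_y-\mu_y)\Big].$$

Here $\mathbb E_\mu$ is the complex product average with means $\mu_x$.

Grouping terms by the components $\gamma$ of $A\cup A'$ makes $\Xi$ a gas of vertex-disjoint polymers. Their weights obey $|z(\gamma)|\le(Cw_0)^{|\gamma|}$, where $|\gamma|$ counts edges. The weight vanishes if $\gamma$ has a leaf, because the edge there is either a bridge of $A$ or carries a factor of mean zero. Inserting $r_x$ changes the weight of the polymer through $x$ to some $z_x(\gamma)$. It obeys the same bound and vanishes if $\gamma$ has a leaf other than $x$.

*Step 2: counting.* We count connected $\gamma\ni x$ with $j$ edges and no leaf except possibly $x$. Explore $\gamma$ from $x$. If some discovered vertex has an unused downward edge, take one from the earliest such vertex. Otherwise go up from the latest discovered vertex that has an unused edge.

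An upward step always reaches a new vertex, and that vertex has a further edge. So every run of upward steps has length at most $k$ and is followed by a downward step. At least $j/(k+1)$ steps therefore go down.

There are at most $C^j$ lists of up- and down-degrees in order of discovery. Given this list, only the choice of edge at each step is free. Hence there are at most $C^j(2D)^j(\Delta/2D)^{j/(k+1)}$ such $\gamma$. By the choice of $w_0$,

$$\sum_{\gamma\ni x}4^{|\gamma|}\big(|z(\gamma)|+|z_x(\gamma)|\big)=o(1).\tag{10}$$

*Step 3: inversion.* Let $\Xi_{V'}$ be the polymer sum restricted to $V'\subseteq V$. For $x\in V'$,

$$\Xi_{V'}=\Xi_{V'\setminus x}+\sum_{\gamma\ni x}z(\gamma)\,\Xi_{V'\setminus\gamma}.$$

Induction on $|V'|$ with (10) gives $\Xi_{V'}/\Xi_{V'\setminus x}=1+o(1)$ uniformly. Thus $\ln\Xi$ is holomorphic and $O(|V|)$, and

$$\frac{\partial\ln Z}{\partial h_x}=\frac{\mu_x\Xi_{V\setminus x}+\sum_{\gamma\ni x}z_x(\gamma)\,\Xi_{V\setminus\gamma}}{\Xi_V}=\mu_x+\Theta_x(w,\mu),\qquad \sup|\Theta_x|=o(1).$$

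By Cauchy's estimate, $\mu\mapsto m-\Theta(w,\mu)$ is a contraction in the sup norm on the polydisc of half the radius. Its fixed point is holomorphic in $w$ and real for real $w$. At this point $h\cdot m-\ln Z$ extends $\Gamma_G$, and it is $O(|V|+|E|)$. ∎

**Lemma 3.** On a layered graph with coupling $b/2D$ and magnetizations $m\in I^V$,

$$u_e=P_e(m)+O(D^{1-N}),\qquad P_e(m)=(1+w)\sum_{|n|\le2N}n_eW_n(m)\,w^{|n|-1}.$$

Also $|P_e|\le C$, and $|P_e(m)-P_e(m')|\le\sum_y\ell_y|m_y-m_y'|$ with $\sum_y\ell_y\le C$.

*Proof.* We have $u_e=-(1+w)\,\partial_{w_e}\Gamma_G$. By Lemma 2, the function $t\mapsto(\partial_{w_e}\Gamma_G)(tw)$ is holomorphic and bounded by $2D^{k+2}$ for $|t|\le cD^{1/(2k+2)}$. The terms of its Taylor series at $t=1$ beyond a suitable fixed order therefore sum to $O(D^{-N})$.

A star containing $e$ can be built from $e$ by adding paths between vertices already present. Traced from its higher end, a path of $i$ edges has at most $i/2$ upward steps. It can therefore be chosen in at most $2^i(2D\Delta)^{i/2}$ ways. So the terms with $|n|=j$, and their gradients, have total size at most $C_j(\Delta/D)^{(j-1)/2}$. Summing over the finitely many remaining orders proves all three claims. ∎

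On $\mathbb Z^D$, lattice symmetry gives $P_e(m,\dots,m)=2H(b,m)$.

## IV. Free energy in high dimensions

**Theorem 1.** Uniformly for $b,h\ge0$ with $b+h\le B-1$,

$$f(b,h)=\max_{m\in I}\,[hm-\Phi_N(b,m)]+O(D^{-N-1}).$$

The proof conditions on the outside of a ball and shows that the magnetizations near its centre hardly fluctuate. Lemma 3 then becomes a differential equation for $f$.

### A. Boundary conditions on a ball

Work on a large torus, or in a box containing the ball $|x|\le k$, where $|x|$ is the graph distance from the origin. Let $S=\{|x|=k\}$. The *inner* edges are the lattice edges within the ball and the ghost edges at sites with $|x|<k$. All other edges are *outer*.

The open outer edges induce a partition $\xi$ of $S\cup\{g\}$. Call $\xi$ *tame* if every class not containing $g$ has at most $\nu$ sites.

Given $\xi$, contract each class to a vertex and turn the edges leading to the class of $g$ into fields. The inner edges then follow the Potts model on the resulting graph $G^\xi$. Its magnetizations and energies $m_y^\xi,u_e^\xi$ average to $m_y,u_e$. For tame $\xi$, the graph $G^\xi$ is layered, has magnetizations in $I$, and agrees with $\mathbb Z^D$ below level $k$.

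For $z\in S$, let $O_z$ be the cluster of $z$ in the outer lattice edges.

**Lemma 4.**

$$\phi(\xi\text{ not tame})\le|S|\,e^{3-\nu/2}+\sum_{z\in S}\phi\big(|O_z|\ge L,\text{ no ghost edge at }O_z\text{ is open}\big).$$

*Proof.* It suffices to bound the probability that $|O_z|<L$ and $|O_z\cap S|>\nu$. Put

$$\alpha=D^{-1/10},\qquad k'=k+\lceil D^{4/5}\rceil,\qquad\psi(x)=\alpha^{\min(|x|,k')-k}.$$

A site $x$ with $|x|<k'$ has at most $k'$ neighbours closer to the origin. So the sum of $p\,\psi(x')$ over its outer neighbours $x'$ is at most $B(\alpha+k'/2D\alpha)\psi(x)\le\psi(x)/4$. For $|x|\ge k'$ this sum is at most $B\alpha^{k'-k-1}\le1/L$.

Explore $O_z$ by testing edges to undiscovered sites, and stop if $L$ sites have been found. Let $U$ be the total $\psi$-weight of the sites found, other than $z$. Let $U'$ be the sum of $p\,\psi(x')$ over the targets $x'$ of the tested edges.

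Each test succeeds with conditional probability at most $p$, and $\psi\le1$. Hence $e^{U-2U'}$ is a supermartingale. The bounds above give $U'\le(U+1)/4+1$, so $\phi(e^{U/2})\le e^{5/2}$. On the event in question $U>\nu-1$, and Markov's inequality finishes the proof. ∎

### B. An equation for the free energy

**Lemma 5.** The free energy $f_T$ of any sufficiently large torus satisfies

$$\int_0^B\!\!\int_0^B\big|\partial_bf_T-H(b,\partial_hf_T)\big|\,dh\,db\le CD^{1-N}.$$

*Proof.* Here $\partial_hf_T=m$ and $\partial_bf_T=u_e/2$, where $e$ is an edge at the origin. Each ghost edge is open with conditional probability at least $ch$. By Lemma 4, the integral of $\phi(\xi\text{ not tame})$ is at most $C|S|(e^{-\nu/2}+1/L)=O(D^{-N})$.

Let $\tilde\xi$ be obtained from $\xi$ by merging every class of more than $\nu$ sites with the class of $g$. Then $\tilde\xi$ is tame and increasing in the outer edges. Fix $y$ with $|y|\le2N$ and put $X=m_y^{\tilde\xi}$.

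Opening one outer edge affects at most two level-$k$ vertices of $G^{\tilde\xi}$. It raises $X$ by no more than wiring these vertices to $g$ would.

Couple the two measures monotonically, revealing first the cluster of these vertices in the edges of $G^{\tilde\xi}$ under the larger measure. The boundary edges of that cluster are closed in both configurations, so the rest can be coupled identically. The change in $X$ is thus at most the probability that this cluster reaches $y$. This is bounded by the sum of $p^{\text{length}}$ over walks from the two vertices to $y$.

Put $\lambda=(\Delta/2D)^{1/2}$. At any vertex $x$,

$$p\sum_{x'\sim x}\lambda^{\mathrm{level}(x')}\le2p\sqrt{2D\Delta}\,\lambda^{\mathrm{level}(x)}\le\tfrac12\lambda^{\mathrm{level}(x)}.$$

So one edge changes $X$ by at most $\epsilon=4\lambda^{k-2N}\le D^{-2N}$. Integrating (6) gives $\iint\mathrm{Var}\,X\le2B^2\epsilon$. Since

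$$\phi(|m_y^\xi-m|)\le(\mathrm{Var}\,X)^{1/2}+2\phi(\xi\text{ not tame}),$$

the integral of the left side is $O(D^{-N})$. Now average Lemma 3 over tame $\xi$, and use the Lipschitz bound on $P_e$ to replace each $m_y^\xi$ by $m$. ∎

### C. Proof of Theorem 1

We use the $L^1$ stability argument for Hamilton–Jacobi equations, which was applied to mean-field models in [15].

Let $f_N(b,h)=\max_I[hm-\Phi_N]$. It is Lipschitz and convex in $h$, and $\partial_bf_N=H(b,\partial_hf_N)$ almost everywhere. At $b=0$, both $f_N$ and $f_T$ equal $\ln(\kappa+e^h)$.

Comparison with $\Phi_{\rm MF}$ shows that $H$ is convex in $m$ and that $\partial_mH\le1$ on $I$. By Lemma 1, $\partial_mH(b,1/q)=0$. So $\delta=f_T-f_N$ satisfies

$$\partial_b\delta=a\,\partial_h\delta+\mathcal E,\qquad a=\int_0^1\partial_mH\big(b,\,t\,\partial_hf_T+(1-t)\,\partial_hf_N\big)\,dt .$$

Here $|\mathcal E|$ is the integrand in Lemma 5, and $a\in[0,1]$ is nondecreasing in $h$.

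Let $J(b)=\int_0^{B-b}|\delta|\,dh$. Integration by parts gives, for almost every $b$,

$$J'(b)\le-|\delta(b,B-b)|+\big[a|\delta|\big]_{h=0}^{h=B-b}-\int|\delta|\,da+\int|\mathcal E|\,dh\le\int|\mathcal E|\,dh .$$

Hence $J\le CD^{1-N}$. Since $|\partial_h\delta|\le1$, we get $|\delta|\le CD^{(1-N)/2}$ for $b+h\le B-1$.

Let the torus grow. Applying this bound with $2N+3$ in place of $N$, and then (8), proves the theorem. ∎

## V. Percolation and the disordered branch

An approximation to $f$ does not by itself show that an infinite cluster exists. This section supplies the link. Throughout it $h=0$.

### A. A finite-size criterion

**Lemma 6.** Fix an integer $M\ge1$, and let $\epsilon=D^{-M}$ and $b\le B-1$. Suppose that, in the free measure on a box of side $D^M$, some site lies in a cluster of at least $L$ sites with probability at least $\epsilon$. Then $b_c\le b+2\epsilon$.

*Proof.* We adapt the sprinkling method of Ajtai, Komlós and Szemerédi [16].

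*Step 1: sprinkling.* Let $\omega$ follow the free measure on $\mathbb Z^D$ at $b+\epsilon$. Let $\zeta$ be independent bond percolation of density $\eta=\epsilon/4qD$.

In finite volume, condition on the other edges of $\omega\cup\zeta$. By monotonicity, the probability that $e$ is open exceeds the corresponding random-cluster probability at $b+\epsilon$ by at most $\eta$. Raising $b$ by $\epsilon$ raises both $w/(w+1)$ and $w/(w+q)$ by at least $\eta$. By Holley's criterion [10] and a limit, the free measure at $b+2\epsilon$ dominates $\omega\cup\zeta$. It is therefore enough to show that $\omega\cup\zeta$ percolates.

Let $\ell=2D^{M+3}$, and let $\Lambda$ be a box with sides in $\{\ell,2\ell\}$. Removing a boundary layer of thickness $D^M+D$ leaves a box $\Lambda^\circ$ with $|\Lambda^\circ|=(1-o(1))|\Lambda|$. Call a site *big* if its $\omega$-cluster inside $\Lambda$ has at least $L$ sites. Put $R=\lceil D^{2/3}\rceil$. The estimates in Steps 2–4 are uniform in the edges outside $\Lambda$.

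*Step 2: big sites are nearly everywhere.* Let $X$ be the fraction of big sites in a unit cube $x+\{0,1\}^D\subset\Lambda^\circ$. In the free measure on $\Lambda$, the hypothesis and monotonicity give $\phi(X)\ge\epsilon$ at all couplings $b'\ge b$.

One edge changes $X$ by at most $2L2^{-D}$. By (6), $\mathrm{Var}\,X\le CL2^{-D}/\epsilon$ for some $b'\in[b,b+\epsilon]$. There $\phi(X<\epsilon/2)\le2^{-D/2}$. The event is decreasing, so this bound also holds at $b+\epsilon$ with any boundary condition.

For a set of density $\alpha$ in $\{0,1\}^D$, the points at distance at least $R$ from it have density at most $\alpha^{-1}e^{-R^2/D}$ [17]. Call $x\in\Lambda^\circ$ a *hole* if there is no big site within distance $R$. Tiling $\Lambda^\circ$ by unit cubes shows that the expected fraction of holes is at most $e^{-D^{1/4}}$.

*Step 3: nearby big sites merge.* Fix $\omega$. There are at most $|\Lambda|/L$ big clusters. Mark each of them $+$ or $-$. Call $x\in\Lambda^\circ$ *mixed* if both marks occur within distance $R+1$ of $x$.

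Suppose that at least $t=|\Lambda|L^{-1/2}$ sites are mixed. Then there are at least $t/(2D+1)^{2R+2}$ disjoint paths of length at most $2R+2$ that join opposite marks. The probability that none of them is $\zeta$-open is at most

$$\exp\Big(-t\Big[\frac\eta{2D+1}\Big]^{2R+2}\Big)\le\exp\big(-|\Lambda|L^{-3/4}\big).$$

There are at most $2^{|\Lambda|/L}$ markings. So, with probability $1-o(1)$, every marking with at least $t$ mixed sites has a $\zeta$-open path in $\Lambda$ joining opposite marks.

Call $x\in\Lambda^\circ$ *split* if two big sites within distance $R+1$ of it are not connected by $\omega\cup\zeta$ inside $\Lambda$. Mark the clusters of $\omega\cup\zeta$ at random. No open path then joins opposite marks, and each split site is mixed with probability at least $1/2$. On the event above, there are therefore fewer than $2t$ split sites.

*Step 4: one cluster dominates.* With probability $1-o(1)$, holes and split sites form a fraction at most $e^{-D^{1/5}}$ of $\Lambda^\circ$. Label every other site of $\Lambda^\circ$ by the $(\omega\cup\zeta)$-cluster of the big sites near it. Adjacent labelled sites have the same label.

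Join two uniformly chosen sites of $\Lambda^\circ$ by changing one coordinate at a time. Each segment lies in a uniformly distributed line, so the path meets an unlabelled site with probability at most $2D\ell\,e^{-D^{1/5}}=o(1)$. Thus one label occupies a fraction $1-o(1)$ of $\Lambda$.

Call $\Lambda$ *good* if it contains a cluster $\mathcal G_\Lambda$ of $\omega\cup\zeta$ with the following property. For at least $9/10$ of the sites $x\in\Lambda$, there are big sites within distance $R$ of $x$, and all of them lie in $\mathcal G_\Lambda$. We have shown that $\Lambda$ is good with probability $1-o(1)$.

*Step 5: renormalization.* Arrange disjoint cubes $\Lambda_i$ of side $\ell$ in a planar array, indexed by $i\in\mathbb Z^2$. Declare the bond $ij$ open if $\Lambda_i$, $\Lambda_j$ and $\Lambda_i\cup\Lambda_j$ are all good.

In that case some $x\in\Lambda_i$ is counted for both $\Lambda_i$ and the union. A site that is big in $\Lambda_i$ is also big in the union. Hence $\mathcal G_{\Lambda_i}\subseteq\mathcal G_{\Lambda_i\cup\Lambda_j}$, and likewise for $j$.

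Given all bonds disjoint from $ij$, this bond is closed with probability $o(1)$. The Peierls argument gives an infinite open path with positive probability. Such a path yields an infinite cluster of $\omega\cup\zeta$. ∎

### B. The free energy below the threshold

**Lemma 7.** For $b\le\min(b_c,B-1)$, we have $f(b,0)=-\Phi_N(b,1/q)+O(D^{1-N})$.

*Proof.* Take $M=k+N$ and a box $\Lambda$ of side $D^M$ with free boundary. Let $b\le b_c-3D^{-M}$. By Lemma 6, each site lies in a cluster of at least $L$ sites with probability below $D^{-M}$.

By Lemma 4, the boundary condition on any ball inside $\Lambda$ is then tame with probability $1-O(D^{-N})$. In zero field, all magnetizations of $G^\xi$ equal $1/q$. Lemma 3 gives $u_e=2H(b,1/q)+O(D^{1-N})$, except for a fraction $O(D^{1-M})$ of edges near the boundary.

Integrating from $b=0$ gives the claim for $|\Lambda|^{-1}\ln Z_\Lambda$. Since $0\le u_e\le1$, this differs from $f$ by $O(D^{-M})$. Lipschitz continuity covers the remaining values of $b$. ∎

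## VI. Large-dimensionality expansion

### A. Existence to all orders

Define

$$Q(b,m)=\frac{\Phi_N(b,m)-\Phi_N(b,1/q)}{(m-1/q)^2}.$$

By Lemma 1, $Q$ is analytic, also at $m=1/q$. Moreover $\partial_bQ=-q/2\kappa+O(1/D)$. So $\min_IQ(b,\cdot)$ has at most one zero in $b$. We call it $b_*^{(N)}$, and we now show that it exists and is analytic in $1/D$. Primes denote derivatives in $m$.

*Case $q\le2$.* We have $\Phi_{\rm MF}''=1/[m(1-m)]-bq/\kappa$. For $q<2$ this has positive slope on $I$. For $q=2$, $\Phi_N$ is symmetric about $1/2$ and has positive fourth derivative.

In both cases $\Phi_N''$ increases on $I$, so $Q$ is smallest at $m=1/q$. Thus $b_*^{(N)}$ solves

$$\Phi_N''(b,1/q)=0.\tag{11}$$

At $1/D=0$ this equation has the simple root $b=q$.

*Case $q>2$.* At $b=2\kappa\ln\kappa/(\kappa-1)<q$, the function $\Phi_{\rm MF}$ is symmetric about $1/2$. Its derivative is strictly convex on $(1/2,1)$. Its minima are therefore exactly $1/q$ and $\kappa/q$, and both are nondegenerate.

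So $Q\ge0$ on $I$, with a single nondegenerate zero at $\kappa/q$. For large $D$, $b_*^{(N)}$ is given by the nearby solution of $Q=Q'=0$.

In both cases the implicit function theorem gives analyticity in $1/D$. By (8), $b_*^{(N+1)}-b_*^{(N)}=O(D^{-N-1})$.

**Theorem 2.** For every $q>1$ and $N\ge3$,

$$2D\beta_c=b_*^{(N)}+O(D^{-N-1}).$$

Hence (2) holds, and $b_0,\dots,b_N$ are determined by stars with at most $2N$ edges.

*Proof.* Write $b_*=b_*^{(N)}$ and $\epsilon=D^{-(N-2)/3}$.

*Lower bound.* Let $b=b_*-\epsilon$, so that $Q\ge c\epsilon$ on $I$. Theorem 1 gives

$$f(b,h)-f(b,0)\le\frac hq+\frac{h^2}{4c\epsilon}+CD^{-N-1}.$$

For $h>0$, a lattice cluster is joined to $g$ with a probability that tends to one with its size. The lattice edges of the torus also dominate the free zero-field measure on any box. Hence the left side is at least $h[1/q+(\kappa/q)\theta(b)]$.

Taking $h=\epsilon^2$ gives $\theta(b)\le C\epsilon$. By (5), $b_c\ge b_*-C\epsilon$.

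*Upper bound.* Let $b=b_*+\epsilon$, so that $\min_IQ\le-c\epsilon$. Since $Q$ is Lipschitz, there is $m\ge1/q+c'\epsilon$ with $Q(b,m)\le-c\epsilon/2$. Theorem 1 then gives

$$f(b,0)\ge-\Phi_N(b,1/q)+c''D^{2-N}.$$

If $b\le b_c$, this contradicts Lemma 7. So $b_c<b_*+\epsilon$.

We have shown that $b_c=b_*^{(N)}+O(D^{-(N-2)/3})$. Apply this with $3N+5$ in place of $N$, and use the bound on successive differences of $b_*^{(N)}$. ∎

### B. The range $1<q\le2$

At zero field,

$$\partial_{h_x}\partial_{h_y}\ln Z=\frac{\kappa}{q^2}\,\phi(x\leftrightarrow y).$$

The Hessian of $\Gamma$ is the inverse of this matrix. On a large torus it follows that $\Phi_N''(b,1/q)$ is the high-temperature series of $q^2/(\kappa\chi)$, truncated at order $w^{2N}$. Here $\chi=\sum_y\phi(0\leftrightarrow y)$.

Equation (11) is therefore the equation $1/\chi=0$ solved in [3]. Changing the variable from $w$ to $v$ does not change its formal solution. **For $1<q\le2$, the series (1) is thus the asymptotic expansion of the true critical point.** The numerical coefficients in (1) are quoted from [3], and we have not repeated their enumeration.

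### C. The range $q>2$

We derive (3) from $\Phi_3$. The stars of $\mathbb Z^D$ with at most six edges are the single edge, the plaquettes and the hexagons. Per site there are $N_4=\binom D2$ plaquettes and $N_6=16\binom D3$ hexagons that use three directions. Planar hexagons contribute $O(D^{-4})$.

*Cycle weights.* Let $\Gamma^{\rm B}_G$ be the Bethe part of (7), which consists of $\sum_xs(m_x)$ and all terms supported on one edge. Use the parametrization of Lemma 2. On a single edge, $\Xi=1$ and $\mu=m$.

Adding the single-edge formulas shows that, on any graph, $\Gamma_G^{\rm B}$ has value $h\cdot\mu-\ln(Z/\Xi)$ and gradient $h$ at the point $\mu$. Hence

$$\Gamma_G(m)=\Gamma^{\rm B}_G(m)-\ln\Xi+O(|m-\mu|^2).$$

On a $j$-cycle the only polymer is the cycle itself, $\mathcal F=\kappa-1$, and $m-\mu=O(w^j)$. Up to $O(w^{2j})$, the terms supported on the whole cycle therefore sum to

$$z_j(m)=[a\,m(1-m)]^j+(\kappa-1)[\tau(1-m)]^j,$$

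where $a$ and $\tau$ are evaluated at $\mu=m$. Writing $\Phi_{\rm B}$ for the Bethe part per site,

$$\Phi_3=\Phi_{\rm B}-N_4z_4-N_6z_6+O(D^{-4}).$$

At both $m=1/q$ and $m=\kappa/q$, equation (9) is solved by $a=vq^2/\kappa$. With $\rho=(1+w)/(\kappa+w)$, this gives

$$z_j(1/q)=\kappa v^j,\qquad z_j(\kappa/q)=v^j\big[1+(\kappa-1)\rho^j\big].$$

*The Bethe part.* Up to a factor $(\kappa\rho)^{(r_x+r_y)/2}$, the kernel $K_e$ is invariant under exchanging the colours. So $\Phi_{\rm B}$ is a function symmetric about $m=1/2$, plus $m[\ln\kappa-D\ln(\kappa\rho)]$.

The bracket vanishes when $\rho=\kappa^{1/D-1}$, that is, at $\beta=\beta_0$. There the minima lie exactly at $1/q$ and $\kappa/q$. Also $\partial_\beta\ln\rho=1-\rho$.

*The shift.* The loop terms are $O(D^{-2})$. They move $b_*$ and the ordered minimizer by $O(D^{-2})$, so second-order effects are $O(D^{-4})$. Equality of the two minima of $\Phi_3$ reads

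$$\frac{\kappa-1}q\,D(1-\rho)(\beta-\beta_0)=(\kappa-1)\sum_{j=4,6}N_jv^j(1-\rho^j)+O(D^{-4}),$$

with $v$ and $\rho$ taken at $\beta_0$. Together with Theorem 2, this proves (3).

For example, for $q=3$ and $\lambda=\ln2$,

$$\beta_c=\frac{2\lambda}D+\frac{\lambda^2}{D^2}+\frac{\lambda^3+\frac59\lambda^4}{D^3}+\frac{\frac{19}{36}\lambda^4+\frac{61}{27}\lambda^5+\frac{112}{81}\lambda^6}{D^4}+O(D^{-5}).$$

The series (1) would instead begin with $3/2D$.

### D. Test: the limit $q\to2$

The two series come from different conditions, so their agreement at $q=2$ is a useful check. As $q\downarrow2$, we have $v(\beta_0)\to1/\sigma$ and $\rho\to1$. The loop terms in (3) become $2\sigma^{-3}+6\sigma^{-4}+O(\sigma^{-5})$.

Since $dv/d\beta=(1-v^2)/2$ at $q=2$, this gives $v=\sigma^{-1}+\sigma^{-3}+3\sigma^{-4}+\cdots$, in agreement with (1).

## VII. Summary

The star-graph potential gives the Potts free energy on $\mathbb Z^D$ to every order in $1/D$, and it locates the transition to the same accuracy. Together with the known case $q=1$ [4], the critical point therefore has an all-orders expansion for every real $q\ge1$. The susceptibility series of [3] is the correct one precisely for $q\le2$. For $q>2$ the transition follows from the equality of two minima, and (3) gives the first four orders.

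The error constants depend on $q$ and $N$ and have not been estimated. The results do not decide the order of the transition at fixed $D$, or whether the series diverge.

## References

[1] M. E. Fisher and D. S. Gaunt, Phys. Rev. 133, A224 (1964).

[2] D. S. Gaunt and H. Ruskin, J. Phys. A 11, 1369 (1978); S. Mertens and C. Moore, arXiv:1805.02701.

[3] M. Hellmund and W. Janke, arXiv:cond-mat/0607423.

[4] T. Hara and G. Slade, Combin. Probab. Comput. 4, 197 (1995); R. van der Hofstad and G. Slade, arXiv:math/0401073.

[5] H. Kesten and R. H. Schonmann, Rev. Math. Phys. 1, 147 (1989); H. Kesten, in *Spatial Stochastic Processes* (Birkhäuser, 1991).

[6] M. Biskup and L. Chayes, Commun. Math. Phys. 238, 53 (2003).

[7] W. Wu and S. Yang, arXiv:2612.37386.

[8] F. Bencs, M. Borbényi and P. Csikvári, arXiv:2205.06565.

[9] B. Bollobás, G. Grimmett and S. Janson, Probab. Theory Relat. Fields 104, 283 (1996).

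[10] G. Grimmett, *The Random-Cluster Model* (Springer, 2006), Chaps. 2–4.

[11] T. Hutchcroft, arXiv:1901.10363.

[12] C. M. Newman, Commun. Math. Phys. 74, 119 (1980).

[13] T. Plefka, J. Phys. A 15, 1971 (1982); A. Georges and J. S. Yedidia, J. Phys. A 24, 2173 (1991).

[14] M. Chertkov and V. Y. Chernyak, Phys. Rev. E 73, 065102 (2006).

[15] J.-C. Mourrat, arXiv:1811.01432.

[16] M. Ajtai, J. Komlós and E. Szemerédi, Combinatorica 2, 1 (1982).

[17] M. Talagrand, Publ. Math. IHÉS 81, 73 (1995), Proposition 2.1.1.
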